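\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ev}{\mathrm p}
\newcommand{\od}{\mathrm i}
\newcommand{\tr}{{}^{t}}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title[Picard group]{The Picard group of the moduli space of
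theta-characteristics of plane curves:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Picard group and the divisor class group of the even component
of the moduli space of semistable theta-characteristics on plane curves of
degree $d$. The proof uses one dimension count, symmetric matrices of linear
forms, and two one-parameter families. We recover Sorger's theorem, with its
generators, its indices and its list $d=1,2,3,5$ of locally factorial cases,
subject to one necessary correction: for $d\ge 11$ and $d\equiv\pm3 \bmod 8$
the rank is three, not two. The third generator is a divisor lying over the
nodal curves. The same method applies to the odd component.
\end{abstract}

\maketitle

\section{Introduction}

This paper returns to Sorger's computation \cite{S94} of the Picard group of
the moduli space of theta-characteristics of plane curves. We give a shorter
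proof, and we correct the result in certain odd degrees.

A \emph{theta-characteristic} of degree $d$ is a pure sheaf $F$ on $\PP^2$, of
dimension one and multiplicity $d$, together with a symmetric isomorphism
$\sigma$ onto $F^\vee=\mathcal Ext^1(F,\omega_{\PP^2})$. By \cite{S93} the
semistable ones have a normal projective moduli space $\Theta(d)$ of dimension
$M=d(d+3)/2$, with a support morphism to the space $\PP^M$ of curves. For odd
$d$, the \emph{canonical} theta-characteristics $\cO_C(\frac{d-3}2)$ form one
component. The others form an \emph{even} component $\Theta_\ev(d)$ and, for
$d\ge4$, an \emph{odd} component $\Theta_\od(d)$, according to the parity of
$h^0(F)$. For $d=1$ we let $\Theta_\ev(1)$ stand for $\Theta(1)$. On each
component we write $\rho$ for the inclusion of $\Pic$ in the group $\Cl$ of
Weil divisor classes.

Call the degree $d$ \emph{exceptional} if $d\ge11$ and $d\equiv\pm3\bmod 8$.

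\begin{thm}\label{even}
The group $\Pic\Theta_\ev(d)$ is free abelian. Its rank is $1$ for $d=3,4$,
it is $2$ for non-exceptional $d\ge5$, and it is $3$ for exceptional $d$. The
map $\rho$ is bijective for $d=3,5$, has index $2$ for $d=4$ and for odd
$d\ge7$, and has index $4$ for even $d\ge6$. The variety $\Theta_\ev(d)$ is
locally factorial exactly when $d\in\{1,2,3,5\}$.
\end{thm}

Theorem 1.1 of \cite{S94} asserts rank $2$ for every $d\ge5$. \emph{That
assertion is false in the exceptional degrees} (see Remark \ref{error}). All
its other assertions are contained in Theorem \ref{even}.

We also obtain the generators. Let $\cL$ be the pull-back of $\cO_{\PP^M}(1)$
and $\cD$ the determinant bundle. With a class $\cR$ satisfying $2\cR=\cL$, and
with the divisors $Z$ and $\Delta$ of Theorem \ref{BN} below, bases are as
follows.
\begin{equation}\label{table}
\begin{array}{l|l|l}
 & \Pic\Theta_\ev(d) & \Cl\Theta_\ev(d)\\ \hline
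d=3 & \cL & \cL\\
d=4 & \cL & \cR\\
d=5 & \cL,\ Z & \cL,\ Z\\
d\ge6\text{ even} & \cL,\ \cD & \cR,\ Z\\
d\ge7\text{ odd, not exceptional} & \cL,\ \cD & \cL,\ Z\\
d\text{ exceptional} & \cL,\ \cD,\ \Delta & \cL,\ Z,\ \Delta
\end{array}
\end{equation}
For non-exceptional $d\ge5$ we have $2Z=\cD$, so $\cO(Z)$ is the pfaffian
bundle of \cite{S94}.

The statement for the odd component needs a similar correction, this time for
$d\equiv\pm1\bmod8$.

\begin{thm}\label{odd}
Let $d\ge4$. The group $\Pic\Theta_\od(d)$ is free abelian. A basis consists of
$\cL$ and $\cD$, together with $\Delta$ if $d\equiv\pm1\bmod8$, and together
with the least Cartier multiple of $\Delta'$ if $d=6$. The map $\rho$ is never
surjective, and it has index $2$ if $d\ne6$.
\end{thm}

Both theorems rest on the following statement of Brill--Noether type, which
replaces \cite[Th.~1.3]{S94}.

\begin{thm}\label{BN}
On the moduli stack, the prime divisors of the even component along which
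$h^0>0$, and of the odd component along which $h^0>1$, are:
\begin{itemize}
\item[--] for $d\ge5$, the closure $Z$ of the locus $h^0=2$;
\item[--] for odd $d\ge7$, a divisor $\Delta$ on which $h^0=(d^2-9)/8$;
\item[--] for $d=6$, the locus $\Delta'$ where $h^0=3$.
\end{itemize}
Thus $\Delta$ lies in the even component exactly when $d$ is exceptional.
\end{thm}

The plan is that of \cite{S94}, which follows Dr\'ezet and Narasimhan
\cite{DN}: compute on an open set, add the missing divisors, and descend. From
\cite{S94} we also take the idea, going back to \cite{BNR} and \cite{LP}, of
projecting from a point and counting parameters for each splitting type. Larson
and Vemulapalli \cite{LV} make such a count for line bundles on smooth plane
curves. The symmetric matrices are due to Dixon \cite{Di} and Catanese
\cite{Ca}, and we symmetrize a resolution as Beauville does in
\cite[Th.~B]{Be}. Test families of the form $\xi\oplus\xi^{-1}$ appear in
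\cite{BLS}, and changing the gluing of a theta-characteristic at a node is a
classical device \cite{Ha}.

The proof is shorter than that of \cite{S94} for three reasons.
\begin{itemize}
\item[--] The splitting type does not depend on the centre of projection. So
the curves through the centre need no separate study, and the resolution we
need is read off without a spectral sequence.
\item[--] Two explicit one-parameter families replace the classification of
resolutions with two sections, the Petri map and the construction of the
pfaffian.
\item[--] We compute on the stack first. The estimates for the non-stable locus
in the parameter spaces then follow formally (Lemma \ref{class}).
\end{itemize}
No result of \cite{S94} is used. Theorem \ref{even} is proved in Sections
\ref{sec:moduli}--\ref{sec:even}, and Theorem \ref{odd} in Section
\ref{sec:odd}.

\medskip
\emph{Notation.} The ground field $k$ is algebraically closed of characteristic
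$0$. Picard groups are written additively. We put $\omega=\omega_{\PP^2}$ and
$m^+=\max(m,0)$. We fix a line $\ell$ and a smooth cubic $\Gamma$; the sheaves
$\cO_\ell(-1)$ and $\cO_\Gamma$ are theta-characteristics. Direct sums of
theta-characteristics are orthogonal.

\section{The moduli space $\Theta(d)$}\label{sec:moduli}

\subsection{The construction}
A pure one-dimensional sheaf with $\chi=0$ is semistable (resp.\ stable) if its
proper non-zero subsheaves have $\chi\le0$ (resp.\ $\chi<0$). A
theta-characteristic is \emph{semistable} if its sheaf is semistable, and
\emph{$\cO$-stable} if its sheaf is stable. We assume $d\ge3$ and use the
following facts from \cite{S93}, which are also the starting point of
\cite{S94}.
\begin{itemize}
\item[(C1)] The stack of semistable theta-characteristics of degree $d$ is
$\cT=[T/G]$, with $T$ a smooth variety and $G$ a general linear group, and
$\Theta(d)$ is the good quotient of $T$ by $G$. The points with closed orbit are
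called \emph{polystable}; their sheaves are direct sums of stable sheaves with
$\chi=0$.
\item[(C2)] The $\cO$-stable points have stabilizer $\{\pm1\}$. They form the
preimage $\cT^{os}$ of a smooth open set $\Theta^{os}\subset\Theta(d)$ whose
complement has codimension at least $2$.
\item[(C3)] The parity of $h^0$ is locally constant on $\cT$. The even, odd and
canonical loci are disjoint and irreducible, of dimension $M$.
\end{itemize}
We write $\cT_\ev$ and $\cT_\od$ for the even and odd components of $\cT$, and
$\cT_*$ for either of them.

We use two standard tools. The first is Kempf's lemma \cite[Th.~2.3]{DN}: the
group $\Pic\Theta_*$ is the subgroup of $\Pic\cT_*$ formed by the line bundles
on whose fibres the automorphisms of polystable points act trivially. Such a
bundle is said to \emph{descend}. The second is excision on a smooth quotient
stack \cite{EG}: if $\mathcal U\subset\cT_*$ is a non-empty open substack whose
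units are constant, and the $Y_j$ are the prime divisors in its complement, then
\begin{equation}\label{excision}
0\longrightarrow\textstyle\bigoplus_j\ZZ\,Y_j\longrightarrow\Pic\cT_*
\longrightarrow\Pic\mathcal U\longrightarrow0
\end{equation}
is exact.

\subsection{Line bundles}
Let $\lambda_n$ be the line bundle on $\cT$ with fibre
$\det H^0(F(n))\otimes\det H^1(F(n))^*$, that is, the determinant of the
cohomology of $F(n)$. Put
\[
\cD=-\lambda_0,\qquad \cR=\lambda_1-\lambda_0 .
\]
Locally on $T$, the cohomology of $F$ is computed by a square matrix. The
determinants of these matrices define a section $\theta$ of $\cD$, which
vanishes exactly where $h^0(F)\ne0$.

\begin{lemma}\label{bundles}
We have $2\cR=\cL$, and both $\cL$ and $\cD$ descend. An automorphism equal to
$-1$ on a summand of degree $e$, and to $1$ on its orthogonal, acts on $\cR$ by
$(-1)^e$.
\end{lemma}

\begin{proof}
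The support of the universal sheaf is defined by the determinant of a locally
free resolution, so this sheaf has determinant $\cL\boxtimes\cO(d)$. Restrict to
a point $x\in\PP^2$ and use $[\cO_x]=[\cO(1)]-2[\cO]+[\cO(-1)]$. This gives
$\cL=\lambda_1-2\lambda_0+\lambda_{-1}$. Serre duality and $\sigma$ give
$\lambda_{-1}=\lambda_1$, so $\cL=2\cR$.

The bundle $\cL$ comes from $\Theta(d)$ by definition. If
$F=\bigoplus F_j\otimes V_j$ with the $F_j$ stable and distinct, then
$(g_j)\in\prod\mathrm{GL}(V_j)$ acts on $\lambda_0$ by
$\prod(\det g_j)^{\chi(F_j)}=1$. So $\cD$ descends. Finally, a summand $F'$ of
degree $e$ has $\chi(F'(n))=ne$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{class}
Suppose that every element of $\Pic\cT_*$ has a positive multiple which
descends. Then $\Cl\Theta_*$ is the subgroup of $\Pic\cT_*$ on which the
automorphism $-1$ acts trivially, and $\rho$ is the natural inclusion.
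\end{lemma}

\begin{proof}
Let $Y$ be a prime divisor of $\cT_*$. Some $\cO(mY)$ with $m>0$ descends, and
so does its canonical section, which is $G$-invariant. Hence $Y$ is the preimage
of a non-empty Cartier divisor of $\Theta_*$, and by (C2) it meets $\cT^{os}$.
So the complement of $\cT_*^{os}$ has codimension at least $2$, and
$\Pic\cT_*=\Pic\cT_*^{os}$. By (C2) we also have
$\Cl\Theta_*=\Pic\Theta_*^{os}$. Now apply Kempf's lemma over $\Theta_*^{os}$.
\end{proof}

\section{Projection from a point}\label{sec:proj}

\subsection{Quadratic Higgs bundles}\label{higgs}
Let $F$ be a semistable sheaf of multiplicity $d$ with $\chi(F)=0$. Choose a
point $P$ off its support $C$, and coordinates $(x:y:z)$ with $P=(0:0:1)$. The
projection $\pi:\PP^2\setminus\{P\}\to\PP^1$ is affine, and
$\pi_*\cO=\operatorname{Sym}\cO(-1)$. So giving $F$ amounts to giving the vector
bundle
\[
W=\pi_*F(1)=\textstyle\bigoplus_{i=1}^d\cO(a_i),\qquad a_1\ge\dots\ge a_d,
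\qquad \sum a_i=0,
\]
together with the map $\varphi:W\to W(1)$ of multiplication by $z$. One
recovers $F$ from the exact sequence
\begin{equation}\label{res}
0\longrightarrow\textstyle\bigoplus\cO_{\PP^2}(a_i-2)
\xrightarrow{\ z-\varphi\ }\bigoplus\cO_{\PP^2}(a_i-1)
\longrightarrow F\longrightarrow0 .
\end{equation}
It is valid at $P$ too, because $\det(z-\varphi)$ is monic in $z$. We call
$\ba=(a_i)$ the \emph{type} of $F$. Since
\begin{equation}\label{hilb}
h^0(F(n))=\textstyle\sum_i(a_i+n)^+\qquad\text{for all }n,
\end{equation}
the type does not depend on $P$.

Subsheaves of $F$ correspond to $\varphi$-invariant subsheaves of $W$, the Euler
characteristic of the former being the degree of the latter. If
$a_i-a_{i+1}\ge2$, then $\bigoplus_{j\le i}\cO(a_j)$ is invariant and of
positive degree, contrary to semistability. So \emph{a type has no gaps}. In
particular, \emph{every type contains $0$}.

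We have $F^\vee=\mathcal Hom(F,\omega_C)$. By duality for the finite morphism
$C\to\PP^1$, composition with the trace $\pi_*\omega_C\to\cO(-2)$ identifies the
$\cO_C$-bilinear pairings $F\times F\to\omega_C$ with the bilinear forms
$W\times W\to\cO$ for which $\varphi$ is self-adjoint. It preserves symmetry and
non-degeneracy. So a theta-characteristic whose support avoids $P$ is the same
as an orthogonal bundle $W$ with a section $\varphi$ of $S^2W(1)$, and this
holds in families. Its type is \emph{symmetric}: $a_{d+1-i}=-a_i$.

The form on $W$ is unique up to $\Aut W$ (a fact due to Grothendieck
\cite{Gr}). Indeed, the non-degenerate symmetric forms $b$ make up an
irreducible variety, and each orbit is open because $u\mapsto bu+\tr u\,b$ maps
$\End W$ onto $H^0(S^2W^*)$.

\subsection{The strata}
Let $\cT_\ba\subset\cT$ be the locus of type $\ba$. It is locally closed by
\eqref{hilb}, and only finitely many types occur. Call an index $j$ a
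\emph{repetition} if $a_j=a_{j-1}$.

\begin{prop}\label{strata}
If $\cT_\ba$ is not empty, it is irreducible of codimension
\[
c(\ba)=\#\{(i,j)\ :\ i<j,\ \ j\text{ is a repetition},\ \ a_i+a_j\ge2\}.
\]
\end{prop}

\begin{proof}
Fix $P$ and an orthogonal bundle $W$ of type $\ba$. The open part of $\cT_\ba$
where the support avoids $P$ is parametrized by an open subset of
$H^0(S^2W(1))$. Isomorphisms are given by the orthogonal group of $W$, whose Lie
algebra is $H^0(\Lambda^2W)$. So this part is irreducible, of dimension
$h^0(S^2W(1))-h^0(\Lambda^2W)$. Any two points of $\cT_\ba$ avoid a common $P$,
so the same is true of $\cT_\ba$.

By Riemann--Roch, $\chi(S^2W(1))-\chi(\Lambda^2W)=M$. Since $W\cong W^*$, the
codimension is therefore
\begin{align*}
h^1(\Lambda^2W)-h^1(S^2W(1))
&=\sum_{i<j}(a_i+a_j-1)^+-\sum_{i\le j}(a_i+a_j-2)^+\\
&=\#\{i<j: a_i+a_j\ge2\}-\sum_i(2a_i-2)^+ .
\end{align*}
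Fix $i$. Among the $j>i$ with $a_i+a_j\ge2$, those which are not repetitions are
the first occurrences of the values $v$ with $2-a_i\le v\le a_i-1$. All these
values occur, since $\ba$ is symmetric and has no gaps, and there are
$(2a_i-2)^+$ of them. The formula follows.
\end{proof}

\begin{lemma}\label{list}
The symmetric sequences without gaps for which $c(\ba)=1$ are
\begin{align*}
\zeta&=(1,1,0,\dots,0,-1,-1), && d\ge5,\\
\delta&=(n,n,n-1,\dots,1-n,-n,-n), && d=2n+3,\ n\ge1,\\
\delta'&=(2,1,0,0,-1,-2), && d=6 .
\end{align*}
In $\delta$ only $\pm n$ are repeated. For $d=5$ we have $\delta=\zeta$.
\end{lemma}

\begin{proof}
If $a_1\le1$, then $c(\ba)=\binom m2$, where $m$ is the number of entries equal
to $1$. This gives $\zeta$.

Let $a_1\ge2$ and $c(\ba)=1$. By symmetry there is a repetition $j$ with
$a_j\ge0$. Every such $j$ contributes the pair $(1,j)$, so there is exactly one.
If $j=2$, we get $\delta$. If $j>2$, the pair $(2,j)$ must not contribute, so
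$a_2+a_j\le1$. As $a_2=a_1-1$, this forces $a_1=2$ and $a_j=0$, and we get
$\delta'$. Conversely, each of the three sequences has $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{BN}}

\begin{lemma}\label{delta}
For odd $d\ge5$, the stratum $\cT_\delta$ is non-empty and closed, and its
points have $h^0=(d^2-9)/8$. Its polystable points are $\cO$-stable, and
$\cO(\cT_\delta)$ descends.
\end{lemma}

\begin{proof}
Write $d=2n+3$. By \eqref{hilb}, the closed condition $h^0(F(1-n))\ge2$ means
that $a_1=a_2=n$ or $a_1\ge n+1$. Only two symmetric sequences of length $2n+3$
without gaps satisfy it. They are $\delta$ and the type
$\kappa=(n+1,n,\dots,-n-1)$ of the canonical theta-characteristics. The
corresponding values of $h^0(F)$ are $(d^2-9)/8$ and $(d^2-1)/8$. These have
opposite parity, so $\cT_\delta$ is closed by (C3).

Let $C$ be an integral curve of degree $d$ with a node $x$. Let $\eta$ be the
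sheaf of functions on the partial normalization at $x$ which take opposite
values at the two points over $x$. It is a line bundle on $C$ with
$\eta^{\otimes2}\cong\cO_C$ and $H^0(\eta)=0$. As $\omega_C=\cO_C(2n)$, the sheaf
$F=\eta(n)$ is a theta-characteristic, and it is stable because $C$ is integral.
The linear forms vanishing at $x$ give two independent sections of
$F(1-n)=\eta(1)$, while $H^0(F(-n))=0$ excludes $\kappa$. So $F$ has type
$\delta$.

The type of a direct sum is the union of the types of the summands, and each of
these contains $0$. Since $0$ occurs only once in $\delta$, a polystable point of
$\cT_\delta$ is $\cO$-stable. Its automorphisms $\pm1$ act trivially on $T$,
hence on $\cO(\cT_\delta)$. Off $\cT_\delta$, this bundle is trivialized by its
canonical section. Kempf's lemma now applies.
\end{proof}

For $d\ge6$ the sheaf $\cO_\Gamma^{\oplus2}\oplus\cO_\ell(-1)^{\oplus(d-6)}$ has
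type $\zeta$. If $C$ is a quintic, $\cO_C(1)\oplus\cO_\ell(-1)$ has type
$\delta'$. So all the types of Lemma \ref{list} occur, and none is canonical. By
\eqref{hilb}, $\cT_\zeta$ is the locus $h^0=2$. For $d=6$, $\cT_{\delta'}$ is the
closed locus $h^0\ge3$.

A prime divisor as in Theorem \ref{BN} has its generic point in some stratum.
That stratum lies in a proper closed subset of the component, so it has
codimension $1$. By Proposition \ref{strata} and Lemma \ref{list}, the divisors
are therefore $Z=\overline{\cT_\zeta}$, $\Delta=\cT_\delta$ and
$\Delta'=\cT_{\delta'}$, the first two being equal for $d=5$. Finally,
$(d^2-9)/8$ is even exactly when $d\equiv\pm3\bmod8$. \qed

\begin{rem}\label{error}
The list of splitting types of codimension one in \cite[\S3.3]{S94} omits
$\delta$ for $d\ge7$, although the codimension formula given there takes the
value $1$ on it. One can also see $\Delta$ without any count: the nodal curves
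form a hypersurface in $\PP^M$, and each of them carries the sheaf $\eta(n)$. For
$d=11$ this is a divisor of even, non-canonical theta-characteristics with $14$
sections, so it is different from $Z$.
\end{rem}

\section{The resolution of an ineffective theta-characteristic}
\label{sec:res}

Let $\cI\subset\cT_\ev$ be the open substack where $h^0=0$. Put
$E=\cO(-2)^{\oplus d}$ and $E^\vee=\mathcal Hom(E,\omega)=\cO(-1)^{\oplus d}$. If
$q:E\to E^\vee$ is injective and $C$ is the curve $\det q=0$, then the dual of
$\coker q$ is $\coker\tr q$, the pairing being
\begin{equation}\label{pairing}
(\xi,\xi')\longmapsto\tr\xi\,q^{-1}\xi'\ \in\ \omega(C)/\omega=\omega_C .
\end{equation}
So a symmetric $q$ defines a theta-characteristic. It has no sections, hence no
subsheaf with $\chi>0$, and it belongs to $\cI$. Let $X$ be the variety of
injective symmetric maps $q$.

\begin{prop}\label{dixon}
Taking cokernels gives an isomorphism $[X/\Aut E]\cong\cI$. The units on $\cI$
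are constant, and $\Pic\cI$ is freely generated by $\cR$.
\end{prop}

\begin{proof}
We have $\Hom(E^\vee,E)=\Ext^1(E^\vee,E)=0$. So, over any base, a homomorphism
$\coker q\to\coker q'$ is induced by a unique pair $(u,v)$ of endomorphisms of
$E$ and $E^\vee$ with $vq=q'u$. Its transpose is induced by $(\tr v,\tr u)$. For
symmetric $q$ and $q'$, it is an isometry exactly when $v=\tr u^{-1}$. Hence our
functor is fully faithful.

It remains to see that, near a point $s\in T$ lying over $\cI$, the universal
family $F$ comes from $X$. All the $a_i$ vanish at $s$, so \eqref{res} is a
resolution $0\to E\to E^\vee\to F_s\to0$. Since $H^1(F_s(1))=0$, the surjection
$E^\vee\to F_s$ extends to a neighbourhood of $s$. Since $\Ext^1(E,E)=0$, its
kernel is the constant family $E$ near $s$. Thus $F=\coker q$ for a family of
maps $q$. The isomorphism $\sigma$ is induced by an invertible pair $(u,v)$ with
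$vq=\tr q\,u$, and the symmetry of $\sigma$ means that $v=\tr u$. So $vq$ is
symmetric, and $(1,v)$ is an isometry from $(F,\sigma)$ onto $\coker(vq)$.

In the vector space of symmetric maps, the complement of $X$ has codimension at
least $2$, because the values of $q$ at two distinct points of $\PP^2$ are
independent and must both be degenerate. So $X$ has constant units and trivial
Picard group. Therefore $\Pic\cI$ is the character group of
$\Aut E=\mathrm{GL}_d$. It is generated by $\det H^0(F(1))=\lambda_1$, which
equals $\cR$ on $\cI$.
\end{proof}

\section{Picard group of the even component}\label{sec:even}

In this section, terms involving $Z$ are to be omitted when $d\le4$, and terms
involving $\Delta$ when $d$ is not exceptional. By \eqref{excision}, Theorem
\ref{BN} and Proposition \ref{dixon},
\begin{equation}\label{picT}
\Pic\cT_\ev=\ZZ\,\cR\oplus\ZZ\,Z\oplus\ZZ\,\Delta .
\end{equation}

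\subsection{The divisor $Z$}

\begin{lemma}\label{mult}
The divisor of $\theta$ on $\cT_\ev$ is $2Z+m\Delta$ for some integer $m$.
\end{lemma}

\begin{proof}
This divisor is supported on $Z\cup\Delta$. Along $Z$, the section $\theta$ is
the determinant of a matrix of corank at least $2$, so it vanishes to order at
least $2$. It suffices to find a curve through a point of $Z$ on which $\theta$
vanishes to order exactly $2$.

On $\mathbb A^1\times\PP^1$, let $0\to\cO(-1)\to V\to\cO(1)\to0$ be the extension
whose class is the coordinate $t\in k[t]\otimes H^1(\cO(-2))$. Give
$W=V\oplus V^*\oplus\cO^{\oplus(d-4)}$ its standard form. The fibre $W_0$ at
$t=0$ has type $\zeta$. By \S\ref{higgs}, a point of $\cT_\zeta$ is defined by a
section $\varphi_0$ of $S^2W_0(1)$. All summands of this bundle have degree at
least $-1$, so its $H^1$ vanishes and $\varphi_0$ extends near $t=0$.
Semistability being open, we get a curve in $\cT_\ev$ through our point.

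The cohomology of this family is that of $W(-1)$. The cohomology of $V(-1)$ is
computed by the complex $k[t]\xrightarrow{\,t\,}k[t]$, and $V^*\cong V$. Hence
$\theta$ restricts to $t^2$, up to a unit.
\end{proof}

\begin{lemma}\label{nodescent}
If $d\ge6$ and $\beta Z$ descends, then $\beta$ is even.
\end{lemma}

\begin{proof}
Choose an origin $o\in\Gamma$, and define $f:\Gamma\to\cT_\ev$ by
\[
x\longmapsto\bigl(\cO_\Gamma(x-o)\oplus\cO_\Gamma(o-x)\bigr)
\oplus\cO_\ell(-1)^{\oplus(d-6)},
\]
with the hyperbolic form on the first two terms. The theta divisor of an
elliptic curve is its reduced origin, so $f^*\theta$ has divisor $2o$. The curve
misses $\Delta$, since $h^0\le2$ on it. By Lemma \ref{mult}, $\deg f^*Z=1$.

On the other hand $f(x)\cong f(-x)$, so the map $\Gamma\to\Theta_\ev(d)$ factors
through the double cover $\Gamma\to\Gamma/\pm1$. Every class which descends has
therefore even degree on $\Gamma$.
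\end{proof}

\subsection{End of the proof of Theorem \ref{even}}
The classes $2\cR=\cL$, $\Delta$ and $2Z=\cD-m\Delta$ descend, by Lemmas
\ref{bundles}, \ref{delta} and \ref{mult}. For $d=5$, the class $Z=\cT_\delta$
itself descends, by Lemma \ref{delta}.

Conversely, suppose that $\alpha\cR+\beta Z+\gamma\Delta$ descends. The point
$\cO_\ell(-1)^{\oplus d}$ lies outside $Z\cup\Delta$, so changing the sign of one
of its summands acts on this class by $(-1)^\alpha$. Hence $\alpha$ is even. Then
$\beta Z$ descends, and $\beta$ is even if $d\ge6$ by Lemma \ref{nodescent}. In
the coordinates of \eqref{picT}, we have shown that
\[
\Pic\Theta_\ev(d)=\{\alpha\text{ even, and }\beta\text{ even if }d\ge6\}.
\]
Lemma \ref{class} now applies. The automorphism $-1$ acts on $\cR$ by $(-1)^d$
and trivially on $\cO(Z)$ and $\cO(\Delta)$, so
\[
\Cl\Theta_\ev(d)=\{\alpha d\text{ even}\}.
\]
These two descriptions give table \eqref{table}, the ranks and the indices.

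A normal variety is locally factorial exactly when $\rho$ is surjective. For
$d\ge3$ this leaves $d=3$ and $d=5$. A line or a conic carries exactly one
polystable theta-characteristic, so the support morphism identifies $\Theta(1)$
with $\PP^2$ and $\Theta(2)$ with $\PP^5$. Both are smooth. \qed

\section{Picard group of the odd component}\label{sec:odd}

Let $d\ge4$, and let $\cJ\subset\cT_\od$ be the open substack where $h^0=1$.

\subsection{The open substack $\cJ$}
Now put $E=\cO(-2)^{\oplus(d-3)}\oplus\cO(-3)$, so that
$E^\vee=\cO(-1)^{\oplus(d-3)}\oplus\cO$. Let $X$ be the variety of injective
symmetric maps $q:E\to E^\vee$ with semistable cokernel. Let $\cB$ be the line
bundle on $\cJ$ with fibre $H^0(F)$.

\begin{prop}\label{dixonodd}
We have $[X/\Aut E]\cong\cJ$. The units on $\cJ$ are constant, $\Pic\cJ$ is
freely generated by $\cR$ and $\cB$, and $\cD=-2\cB$ on $\cJ$.
\end{prop}

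\begin{proof}
A point $F$ of $\cJ$ has type $(1,0,\dots,0,-1)$. By semistability, neither
$\cO(1)$ nor $\cO(1)\oplus\cO^{\oplus(d-2)}$ is $\varphi$-invariant. So in
\eqref{res} the two constant blocks $\cO(-1)\to\cO(-1)^{\oplus(d-2)}$ and
$\cO(-2)^{\oplus(d-2)}\to\cO(-2)$ are non-zero. Cancelling one $\cO(-1)$ and one
$\cO(-2)$ leaves a resolution $0\to E\to E^\vee\to F\to0$. The section of $F$
extends locally on $T$, because $T$ is reduced and $h^0$ is constant. The proof
of the isomorphism in Proposition \ref{dixon} then applies unchanged.

Let $q_0$ be the linear block of a symmetric map $q$, of size $d-3$. We claim
that $q\in X$ as soon as $\det q$ and $\det q_0$ are non-zero. Otherwise the
maximal destabilizing subsheaf $F'$ of $F=\coker q$ has $\chi(F')>0$, so it
contains the generator $s$ of $H^0(F)$. The map $F'\to F'^\vee$ induced by
$\sigma$ vanishes, since these sheaves are semistable with positive and negative
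slope. Thus $s$ pairs to zero with itself. But by \eqref{pairing} this pairing is
the class of $\det q_0/\det q$, which is non-zero because $\deg\det q_0<d$. This
proves the claim.

Evaluating at two points as before, we see that the complement of $X$ has
codimension at least $2$. So the units are constant, and $\Pic\cJ$ is the
character group of $\Aut E$. A basis is given by the determinants $\cA$ and $\cB$
of the two diagonal blocks of $\Aut E^\vee$. The resolution gives $\cD=-2\cB$ and
$\cL=2(\cA+\cB)$, whence $\cR=\cA+\cB$.
\end{proof}

\subsection{End of the proof of Theorem \ref{odd}}
Put $Y=\Delta$ if $d\equiv\pm1\bmod8$ and $Y=\Delta'$ if $d=6$, and omit $Y$ in
the other cases. Extend $\cB$ to $\cT_\od$. By \eqref{excision} and Theorem
\ref{BN}, the group $\Pic\cT_\od$ has basis $\cR,\cB,Y$, and
$\cD+2\cB\in\ZZ\,Y$.

The class $\Delta$ descends by Lemma \ref{delta}. At a polystable point of type
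$\delta'$, the stable summand whose type contains $2$ must have all of
$2,1,0,-1,-2$ in its type. So the sheaf is stable, or is the sum of two stable
sheaves of degrees $5$ and $1$. Its isometries have order at most $2$, and
therefore $2\Delta'$ descends. Let $\varepsilon\in\{1,2\}$ be least such that
$\varepsilon Y$ descends, with $\varepsilon=1$ if $Y$ is omitted.

At the point $\cO_\Gamma\oplus\cO_\ell(-1)^{\oplus(d-3)}$ of $\cJ$, consider the
change of sign on one summand $\cO_\ell(-1)$, and the change of sign on
$\cO_\Gamma$. They act on $\alpha\cR+\beta\cB+\gamma Y$ by $(-1)^\alpha$ and
$(-1)^{\alpha+\beta}$. So a class which descends has $\alpha$ and $\beta$ even,
and is a combination of $\cL$, $\cD$ and $Y$. Hence $\Pic\Theta_\od(d)$ has basis
$\cL,\cD,\varepsilon Y$, and its index in $\Pic\cT_\od$ is $4\varepsilon$.

By Lemma \ref{class}, $\Cl\Theta_\od(d)$ is the subgroup where $\alpha d+\beta$
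is even, which has index $2$. Thus $\rho$ has index $2\varepsilon$, and
$\varepsilon=1$ for $d\ne6$. \qed

\end{document}
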